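# Rigorous bounds on the phase transition in the transverse Ising model from two-body correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of the transverse Ising model is bounded on both sides of its phase transition. Only two-body correlations are retained, and every discarded term has a known sign. For the square lattice we prove $2.68<\lambda_c<3.31$, where the standard rigorous arguments give $2.41<\lambda_c\le4$. Explicit bounds on the magnetization and the excitation energy hold outside this window. In $d$ dimensions the two bounds agree to first order beyond mean field, which proves $\lambda_c=2d-\frac58+O(d^{-1}\ln d)$. The main tool is a correction to the Lebowitz inequality.

## I. INTRODUCTION

Locating the phase transition of a quantum magnet from its Hamiltonian is difficult even for the simplest models. A practical many-body calculation keeps a limited set of correlations, and those it omits matter most near the transition. Usually neither the size nor the sign of the resulting error is known.

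Rosenfeld and Ligterink [1] treated both phases of the transverse Ising model with the extended coupled-cluster method (ECCM), truncated at two-body correlations (SUB2). Their solution terminates at $\lambda_c=3.014$ on the square lattice, and at $1.12$ on the chain, where the exact value is $1$. Series expansions [2] and Monte Carlo simulations [3,4] have fixed the square-lattice value to high precision, most recently as $3.044330(6)$. None of these results is a bound.

Much less has been proved. The transition is known to be sharp [5]. Mean-field inequalities and infrared bounds [6–9] confine it to $2.41<\lambda_c\le4$, and we know of no narrower proved interval. Computer-assisted arguments have recently narrowed the corresponding interval for the classical cubic lattice [10] and established order in the Heisenberg antiferromagnet [11]. Finite-size gap criteria have also been applied to the present model [12], but we are not aware of a certified window for $\lambda_c$ obtained from them.

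In this paper we construct two-body truncations whose errors have a definite sign. For the square lattice we prove

$$2.68<\lambda_c<3.31 .\tag{1.1}$$

Below this window the spontaneous magnetization obeys

$$(M^z)^2\ge1-(\lambda/2.68)^{2/3}.\tag{1.2}$$

For $\lambda\ge3.31$ the susceptibility $\chi$ and the excitation energy $E_x$ obey, uniformly in the lattice size,

$$\frac{E_x}{2}\ge\frac1\chi\ge F(\lambda)\equiv\lambda-4+\frac5{2\lambda}-\frac7{6\lambda^2}+\frac{75}{32\lambda^3}-\frac{21}{8\lambda^4}-\frac{225}{128\lambda^6}>0 .\tag{1.3}$$

On the hypercubic lattice we prove

$$2d-\tfrac58-O(1/d)\le\lambda_c\le2d-\tfrac58+O(d^{-1}\ln d).\tag{1.4}$$

The derivations are analytic, and the arithmetic can be checked by hand.

## II. THE TRANSVERSE ISING MODEL

Writing $X,Y,Z$ for the Pauli matrices, the Hamiltonian is

$$H=-J\sum_{\langle i,j\rangle}Z_iZ_j-\lambda\sum_iX_i .$$

The lattice is periodic, with $N=L^d$ sites, even $L\ge8$, $d\ge2$ and coordination number $z=2d$. The results refer to $J=1$. In the derivations $J$ runs over $[0,1]$, and we set $x=J/\lambda$.

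The ground state $|\psi\rangle$, of energy $E$, is unique and positive in the $Z$ basis. It therefore has all the symmetries of $H$. We define

$$m=\langle X_i\rangle,\qquad C=\langle Z_iZ_j\rangle\quad(i,j\text{ neighbors}),$$

$$\chi=2\int_0^\infty\Sigma(t)\,dt,\qquad \Sigma(t)=\sum_j\langle Z_0e^{-t(H-E)}Z_j\rangle .$$

With $O=\sum_iZ_i$ and a term $-hO$ added to $H$, let $M^z=\lim_{h\downarrow0}\liminf_{L\to\infty}\langle Z_0\rangle_h$. The critical field $\lambda_c$ is the supremum of the fields with $M^z>0$.

### A. Exact results

The Trotter formula with $n$ steps of length $\epsilon=\beta/n$ turns $\mathrm{Tr}\,e^{-\beta H}$ into a classical Ising ferromagnet. Its spatial couplings are $\epsilon J$ and its temporal couplings are $-\frac12\ln\tanh\epsilon\lambda$. The same holds for $e^{-\beta H}|\Phi\rangle$ with a free boundary in time, where $|\Phi\rangle$ is the paramagnetic model state with all $X_i=1$.

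At fixed $L$ we let $n\to\infty$ and then $\beta\to\infty$. Correlation functions are products of finite matrices and converge uniformly on bounded time intervals. The Griffiths inequalities [13], $\langle\sigma_A\rangle\ge0$ and $\langle\sigma_A;\sigma_B\rangle\ge0$, therefore carry over. Here $\sigma_A=\prod_{i\in A}\sigma_i$, and the semicolon denotes a covariance.

Two standard criteria identify the phases. First, the GHS inequality [14] gives $\langle Z_0\rangle_h\le\chi h$. Thus $M^z=0$ if $\chi$ is bounded uniformly in $L$. Second [15], the state $(\psi+O\psi/\|O\psi\|)/\sqrt2$ has excess energy $\lambda mN/\langle O^2\rangle\le\lambda$, and in it $O$ has mean $\|O\psi\|$. The variational principle then gives $\langle Z_0\rangle_h\ge\|O\psi\|/N-\lambda/(hN)$, so that

$$(M^z)^2\ge\liminf_{L\to\infty}\langle O^2\rangle/N^2 .\tag{2.1}$$

We also use the infrared bound [6,7]. For the normalized Fourier mode $Z_k$ with $k\ne0$, and $\gamma_k=d^{-1}\sum_\alpha\cos k_\alpha$, it states that

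$$2\langle Z_k^\dagger(H-E)^{-1}Z_k\rangle\le\frac1{zJ(1-\gamma_k)} .\tag{2.2}$$

### B. The mean field

In the Trotter model let $M=\epsilon\sum_a\sigma_a$, summed over all space-time sites. Its susceptibility is $\langle M\sigma_a\rangle$ for any $a$. It converges to $\chi$, and we use the same symbol for it. By symmetry,

$$\frac{\partial\chi}{\partial J}=\frac z2\langle M^2;\sigma_u\sigma_v\rangle ,\tag{2.3}$$

where $u,v$ are spatial neighbors at time zero.

The Lebowitz inequality [16] says that the connected four-point function is nonpositive. Discarding it gives $\partial_J\chi\le z\chi^2$. Since $\chi=1/\lambda$ at $J=0$, we obtain $1/\chi\ge\lambda-z$ and $\lambda_c\le z$. To improve on mean field we need a lower bound on the size of the discarded term.

## III. TWO-BODY TRUNCATIONS WITH ERRORS OF KNOWN SIGN

There are three steps on the paramagnetic side. The coupled-cluster equations bound the energy. A new inequality bounds the four-point function. Together they bound $\chi$. On the ferromagnetic side we use two-body sum rules.

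### A. A correction to the Lebowitz inequality

Consider any finite zero-field Ising ferromagnet with vertex set $V$. Let $G_R$ be the two-point function of the model restricted to $R\subset V$, set to zero unless both points lie in $R$, and let $G=G_V$. Fix distinct vertices $u,v$ and define

$$f(c)=G(u,v)-G_{V\setminus\{c\}}(u,v),\qquad K_\theta=\{c:f(c)>\theta\}.$$

Thus $f(c)$ is the correlation lost when $c$ is deleted. For $M=\sum_aw_a\sigma_a$ with $w_a\ge0$, we claim that

$$\langle M^2;\sigma_u\sigma_v\rangle\le2\langle M\sigma_u\rangle\langle M\sigma_v\rangle-2\int_0^\infty\Big\langle\langle M\,|\,\sigma_{K_\theta}\rangle^2\Big\rangle\,d\theta ,\tag{3.1}$$

where $\langle M|\sigma_K\rangle$ is the conditional expectation given the spins in $K$. Without the last term this is the Lebowitz inequality.

The proof uses random currents and the usual conditioning on clusters [14,17]. A current $n$ assigns nonnegative integers to the bonds. It has weight $\prod_eJ_e^{n_e}/n_e!$, and its sources $\partial n$ are the vertices of odd degree. Let $\mathcal Z_R$ be the total weight of sourceless currents in $R$. This equals the Boltzmann factor of $R$ averaged over independent uniform spins. Put $\mathcal Z=\mathcal Z_V$.

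For a pair of currents with $\partial n=\{a\}\triangle\{b\}$ and $\partial n'=\emptyset$, let $Q$ be the cluster of $a$ in $n+n'$. Let $W_{ab}(Q)$ be the total weight of such pairs that live in $Q$ and connect it. Then

$$P_{ab}(Q)\equiv W_{ab}(Q)\,\mathcal Z_{V\setminus Q}^2/\mathcal Z^2,\qquad\sum_QP_{ab}(Q)=G(a,b).$$

Aizenman's identity [17] states that the connected four-point function $U_4(a,b,u,v)$ is $-2/\mathcal Z^2$ times the weight of pairs with sources $\{a\}\triangle\{b\}$ and $\{u,v\}$ in which $a$ is connected to $u$. Summing the complementary event over $Q$ gives

$$U_4(a,b,u,v)=-2\sum_QP_{ab}(Q)\big[G(u,v)-G_{V\setminus Q}(u,v)\big].$$

By the Griffiths inequality the bracket is at least $\max_{c\in Q}f(c)$. Hence

$$U_4(a,b,u,v)\le-2\int_0^\infty d\theta\sum_{Q\cap K_\theta\ne\emptyset}P_{ab}(Q).\tag{3.2}$$

It remains to bound the weight of clusters that meet a given set $K$. For $R\supset K$, let $\mathcal Z_R(\omega)$ be the contribution of the configuration $\sigma_K=\omega$ to $\mathcal Z_R$. Fixing $\omega$ amounts to merging $K$ into one ghost vertex, attached by couplings of either sign. The switching lemma is an identity for each fixed $n+n'$, so it holds whatever these signs are. It expresses the conditional covariance through clusters that avoid the ghost:

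$$\mathcal Z_V(\omega)^2\langle\sigma_a;\sigma_b\rangle_\omega=\sum_{Q\cap K=\emptyset}W_{ab}(Q)\,\mathcal Z_{V\setminus Q}(\omega)^2 .$$

Both sides vanish if $a$ or $b$ lies in $K$. Now average over $\omega$ with probability $\mathcal Z_V(\omega)/\mathcal Z$. The Cauchy–Schwarz inequality gives

$$\sum_\omega\frac{\mathcal Z_{V\setminus Q}(\omega)^2}{\mathcal Z_V(\omega)}\ge\frac{\mathcal Z_{V\setminus Q}^2}{\mathcal Z}.$$

The mean conditional covariance is therefore at least $\sum_{Q\cap K=\emptyset}P_{ab}(Q)$. Subtracting from $G(a,b)$ yields

$$\sum_{Q\cap K\ne\emptyset}P_{ab}(Q)\ge\big\langle\langle\sigma_a|\sigma_K\rangle\langle\sigma_b|\sigma_K\rangle\big\rangle .$$

Inserting this in Eq. (3.2) and summing with weights $w_aw_b$ proves Eq. (3.1).

Aizenman's identity also gives $U_4\ge-2G(a,v)G(b,u)$, which is the known inequality

$$\langle\sigma_a\sigma_b;\sigma_u\sigma_v\rangle\ge G(a,u)G(b,v)-G(a,v)G(b,u).\tag{3.3}$$

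### B. The coupled-cluster equations and the ground-state energy

Write the exact ground state as $|\psi\rangle\propto e^S|\Phi\rangle$, and define

$$[\sigma_A]=\langle\Phi|Z_A|\psi\rangle/\langle\Phi|\psi\rangle .$$

This is an average with probability proportional to $\psi(\sigma)$. It is the limit of the boundary distribution of the Trotter model for $e^{-\beta H}|\Phi\rangle$, so it obeys the Griffiths inequalities and Eq. (3.3).

Expanding $e^S$ expresses $[\sigma_A]$ as a sum over partitions of $A$ of products of amplitudes. The exact coupled-cluster amplitudes are thus the cumulants of this distribution. In particular the two-body amplitude is $a(r)=[\sigma_0\sigma_r]$. We denote its nearest-neighbor value by $g$.

Projecting the Schrödinger equation on $\langle\Phi|$ and on $\langle\Phi|Z_0Z_r$ gives

$$\frac EN=-\lambda-dJg,\qquad\frac4x\,a(r)=\sum_{\langle i,j\rangle}[\sigma_0\sigma_r;\sigma_i\sigma_j].\tag{3.4}$$

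Every term in the sum is nonnegative, so any of them may be dropped.

For nearest-neighbor $r$ we keep the bonds that touch $0$ or $r$. We also keep the $2(d-1)$ bonds opposite $\{0,r\}$ in a plaquette, and apply Eq. (3.3) to them. With $a_{11}$ the diagonal amplitude and $a_{20}$ the amplitude two steps along an axis,

$$\frac4x\,g\ge1-g^2+2(a_{20}-g^2)+2(d-1)(2a_{11}-a_{11}^2-g^2).\tag{3.5}$$

The Griffiths inequality gives $a_{11},a_{20}\ge g^2$. The right side is then at least $1-g^2+2g^2(1-g^2)$, which is at least $1$ when $g^2\le\frac12$. If $g^2>\frac12$, the following bound is trivial. Hence

$$g\ge x/4\qquad(x\le1).\tag{3.6}$$

On the square lattice we need one more order:

$$g\ge\frac x4+\frac{15x^3}{64}\qquad(\zeta\equiv x^2\le0.1).\tag{3.7}$$

For nonadjacent $0$ and $r$, keep only the eight bonds that touch them. With $y=(4/x+8g)^{-1}$ this gives

$$a_{11}\ge4y(g+a_{21}),\qquad a_{20}\ge2y(g+2a_{21}),\qquad a_{21}\ge2y(a_{11}+a_{20}).$$

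It follows that $a_{21}\ge12y^2g$, and then that $a_{11}\ge4yg(1+12y^2)$ and $a_{20}\ge2yg(1+24y^2)$. The right side of Eq. (3.5) increases with both amplitudes, so we may insert these values.

Suppose Eq. (3.7) fails. Then $g=\frac x4(1+q)$ with $0\le q<q_0\equiv\frac{15}{16}\zeta$, and $y=x/(4D)$ with $D=1+\frac12\zeta(1+q)$. Equation (3.5) implies

$$\frac q{1+q}\ge\frac{5\zeta}{4D}-\frac{5\zeta}{16}(1+q)+\frac{\zeta^2}8\left[\frac9{D^3}-(1+q)\Big(1+\frac{3\zeta}4\Big)^2\right].$$

Here $1+q\le1.094$ and $D\le1+0.547\zeta$. The first two terms are at least $q_0-0.98\zeta^2$, and the last is at least $0.79\zeta^2$. The left side is less than $q_0/(1+q_0)\le q_0-0.8\zeta^2$. This contradiction proves Eq. (3.7).

Two consequences will be used. Comparing $E/N=-\lambda m-dJC$ with Eqs. (3.4) and (3.6) gives

$$1-m=dx(C-g)\le d\,(xC-x^2/4)\le dC^2\equiv\mu .\tag{3.8}$$

The Hellmann–Feynman theorem gives

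$$\int_0^JC\,dJ'=Jg(J),\tag{3.9}$$

and $C$ is nondecreasing in $J$ because $E$ is concave.

### C. The susceptibility

We apply Eq. (3.1) to the Trotter model, with $\lambda\ge1$. Let $T=\sum_{c\in K}\nu_c\sigma_c$ with $\sum_c\nu_c=1$. Then $\langle MT\rangle=\chi$, and the Cauchy–Schwarz inequality gives $\langle\langle M|\sigma_K\rangle^2\rangle\ge\chi^2/\langle T^2\rangle$. Define the capacity $\mathrm{cap}\,K$ as the maximum of $1/\langle T^2\rangle$, and as zero for empty $K$. Equations (2.3) and (3.1) become

$$\frac{\partial}{\partial J}\frac1\chi\ge-z+z\int_0^\infty\mathrm{cap}\,K_\theta\,d\theta .\tag{3.10}$$

We show that $K_\theta$ contains segments of the world lines through $u$ and $v$, and then bound the capacity of these segments. Both estimates are stated in the ground-state limit. For now we assume $\mu<1$.

**The segments.** Deleting the point at time $s>0$ on the line of $u$ removes, among others, one temporal bond. Removing that bond alone inserts the operator $1+X_u$. With $B=Z_uZ_v$, the Griffiths inequality gives

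$$f\ge C-\frac{\langle(1+X_u)e^{-s(H-E)}B\rangle}{1+m}.$$

In the $X$ basis, $B$, $1-X_u$, $e^{-sH}$ and $\psi=\lim_{t\to\infty}e^{-tH}\Phi/\|e^{-tH}\Phi\|$ all have nonnegative entries. The operator $BHB=H+2\lambda(X_u+X_v)$ differs from $H$ only on the diagonal, where it is larger by at most $4\lambda$. Hence

$$e^{-sH}B=Be^{-sBHB}\ge e^{-4\lambda s}Be^{-sH}$$

entry by entry. Also $\langle X_uB\rangle=0$, because $X_uB$ is real and antisymmetric. Therefore $\langle(1-X_u)e^{-s(H-E)}B\rangle\ge e^{-4\lambda s}C$, and

$$\langle(1+X_u)e^{-s(H-E)}B\rangle\le C\,(2-e^{-4\lambda s}).$$

With $\tau=2\lambda|s|$ and Eq. (3.8), we obtain

$$f\ge f_0(\tau)\equiv C\,\frac{e^{-2\tau}-\mu}{2-\mu}.\tag{3.11}$$

By symmetry this holds on both lines and for both signs of $s$. At $u$ and $v$ themselves, $f=C$.

**The capacity.** Let $\rho$ be the spectral measure of $H-E$ in the vector $(Z_u+Z_v)\psi/\sqrt2$, and let $\Gamma(t)=\int e^{-\Omega|t|}d\rho(\Omega)$. From $[H,Z_i]=2i\lambda Y_i$, its first three moments are

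$$\rho_0=1+C,\qquad\rho_1=2\lambda m,\qquad\rho_2=4\lambda^2(1+\langle Y_uY_v\rangle).$$

The operator inequality $Z_uZ_v+Y_uY_v+X_u+X_v\le2$ is seen by treating $X_uX_v=\pm1$ separately. It gives $1+\langle Y_uY_v\rangle\le\eta\equiv1-C+2\mu$.

Put $\bar m=1-\mu$ and $\kappa=2\lambda\eta/\bar m$, so that $\kappa\ge\rho_2/\rho_1$. The function $(1-e^{-\Omega|t|})/\Omega$ is convex and decreasing in $\Omega$. Jensen's inequality for the measure $\Omega\,d\rho$ yields

$$\Gamma(t)\le1+C-\frac{\bar m^2}\eta\big(1-e^{-\kappa|t|}\big).$$

On the interval $[-s,s]$ choose the probability measure

$$\nu=\frac{\delta_{-s}+\delta_s+\kappa\,dt}{2(1+\kappa s)} .$$

It satisfies $\int e^{-\kappa|t-t'|}\nu(dt')=1/(1+\kappa s)$ throughout the interval. Take $T=\frac12\int[\sigma_u(t)+\sigma_v(t)]\,\nu(dt)$, so that $\langle T^2\rangle=\frac12\iint\Gamma(t-t')\,\nu(dt)\nu(dt')$. The two segments $|t|\le s$ then have capacity at least

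$$c(\tau)=\frac2{1+C-\bar m^2\tau/(\bar m+\eta\tau)} .$$

We have $c(0)=2/(1+C)$ and

$$c'(\tau)=\frac{2\bar m}{(1+C)^2(1+w\tau)^2},\qquad w=\frac{(1+C)\eta-\bar m^2}{(1+C)\bar m}\ge0 .\tag{3.12}$$

**The closed inequality.** Fix $\theta<C$. For large $\beta$ and $n$, the set $K_\theta$ contains $u$ and $v$. It also contains the two segments for any given $\tau$ with $f_0(\tau)>\theta$. Discretizing $\nu$ and applying Fatou's lemma, the lower limit of the integral in Eq. (3.10) is at least

$$C\,c(0)+\int_0^\infty[f_0(\tau)]_+\,c'(\tau)\,d\tau ,$$

where $[\,\cdot\,]_+$ is the positive part.

Now use $(1+w\tau)^{-2}\ge1-2w\tau$, together with

$$\int_0^\infty[e^{-2\tau}-\mu]_+\,d\tau=\tfrac12(1-\mu+\mu\ln\mu),\qquad\int_0^\infty\tau e^{-2\tau}d\tau=\tfrac14 .$$

The expression above is then at least

$$\varphi(C)=\frac{2C}{1+C}+\frac{C(1-\mu)}{(2-\mu)(1+C)^2}\,\big[1-\mu+\mu\ln\mu-w\big]_+ .\tag{3.13}$$

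For $\mu\ge1$ we keep only the first term, which needs only $u,v\in K_\theta$. Integrating Eq. (3.10) over $J$ and using Fatou's lemma again,

$$\frac1\chi\ge\lambda-z+z\int_0^1\varphi\big(C(J)\big)\,dJ .\tag{3.14}$$

The energy bounds control only integrals of $C$, but this is enough. Let $\hat\varphi\le\varphi$ be concave and nondecreasing. Suppose $\int_0^JC\ge\int_0^JC_0$ for all $J\le1$. Concavity gives

$$\hat\varphi(C)-\hat\varphi(C_0)\ge\hat\varphi'(C)\,(C-C_0),$$

with $\hat\varphi'$ the right derivative. The factor $\hat\varphi'(C(J))$ is nonnegative and nonincreasing in $J$. Integration by parts therefore shows that the right side has a nonnegative integral. Thus

$$\frac1\chi\ge\lambda-z+z\int_0^1\hat\varphi\big(C_0(J)\big)\,dJ .\tag{3.15}$$

### D. The magnetization

Set $J=1$. For $k\ne0$, let $\rho_j(k)$ be the moments of $H-E$ in the vector $Z_k\psi$. Then

$$\rho_0=\langle Z_k^\dagger Z_k\rangle,\qquad\rho_1=2\lambda m,\qquad\rho_2=4\lambda^2\langle Y_k^\dagger Y_k\rangle .$$

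The inequality $\rho_0^2\le\rho_1\rho_{-1}$ and Eq. (2.2) give the usual ground-state bound [7,18],

$$\rho_0(k)\le\sqrt{\frac{\lambda m}{z(1-\gamma_k)}} .\tag{3.16}$$

Let $I_\pm$ be the Brillouin-zone averages of $(1-\gamma_k)^{\pm1/2}$. Both are finite for $d\ge2$ and are the limits of the lattice sums over $k\ne0$. The sum rule $Z_i^2=1$ and Eq. (2.1) give

$$(M^z)^2\ge1-I_-\sqrt{\lambda m_*/z},\qquad m_*=\limsup_{L\to\infty}m .\tag{3.17}$$

Setting $m_*\le1$ yields the standard bound $\lambda_c\ge z/I_-^2$.

A second sum rule improves this. The inequality $\rho_1^2\le\rho_0\rho_2$ is the uncertainty relation $\langle Y_k^\dagger Y_k\rangle\ge m^2/\rho_0(k)$, which also underlies the lowest-order sum-of-squares treatment of the model [19]. Insert Eq. (3.16) and sum over $k$, using $Y_i^2=1$. The result is $m_*^3\le\lambda/(zI_+^2)$. Equation (3.17) then becomes

$$(M^z)^2\ge1-\Big(\frac\lambda{\lambda_-}\Big)^{2/3},\qquad\lambda_c\ge\lambda_-\equiv z\sqrt{\frac{I_+}{I_-^3}} .\tag{3.18}$$

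### E. The excitation energy

Simon's inequality [20] states that $G(a,b)\le\sum_cG(a,c)G(c,b)$, where $c$ runs over any set separating $a$ from $b$. Applied to a time slice of the Trotter model with free ends, it gives $\Sigma(t+t')\le\Sigma(t)\Sigma(t')$. If $\Delta$ is the asymptotic decay rate of $\Sigma$, it follows that $\Sigma(t)\ge e^{-\Delta t}$. Hence $\chi\ge2/\Delta$.

The covariance of any two products of spins is bounded by a constant times the sum of the two-point functions between them [21]. The vectors $Z_A\psi$ span the Hilbert space, so no excitation lies below $\Delta$. Therefore

$$E_x\ge2/\chi .\tag{3.19}$$

## IV. RESULTS

**The ferromagnetic side of the square lattice.** Here the odd moments of $\gamma_k$ vanish and the even moments are $\binom{2n}n^2/16^n$. Expanding in $\gamma_k$,

$$I_-=\sum_{n\ge0}t_n,\qquad I_+=1-\sum_{n\ge1}\frac{t_n}{4n-1},\qquad t_n=\frac1{256^n}\binom{4n}{2n}\binom{2n}n^2 .$$

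The formulas of Clausen and Gauss give

$$I_-={}_3F_2\big(\tfrac14,\tfrac12,\tfrac34;1,1;1\big)=\frac\pi{[\Gamma(5/8)\Gamma(7/8)]^2}<1.2858 .$$

In the sum for $I_+$, the first three terms total less than $0.03875$. Since $\binom{2n}n\le4^n/\sqrt{\pi n}$, we have $t_n\le0.127\,n^{-3/2}$. The remaining terms therefore total at most

$$0.127\cdot\tfrac4{15}\int_{7/2}^\infty n^{-5/2}dn<0.00345 .$$

Hence $I_+>0.9578$ and $\lambda_->2.684$. This proves Eq. (1.2) and the lower bound in Eq. (1.1).

**The paramagnetic side of the square lattice.** Let $p(C)=\frac52C-\frac72C^2$. We first show that $\varphi\ge p$ for $0<C\le0.22$.

Now $\mu=2C^2$. With $I=\frac12(1-\mu+\mu\ln\mu-w)\le\frac12$, the claim is equivalent to

$$\frac{1-2C^2}{1-C^2}\,[I]_+\ge\tfrac12-\tfrac12C-\tfrac92C^2-\tfrac72C^3 .\tag{4.1}$$

Three estimates hold in this range. The prefactor is at least $1-1.06C^2$. Because $10C+14C^2\le3$,

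$$w=\frac{C^2(7+4C-4C^2)}{(1+C)(1-2C^2)}\le7C^2 .$$

Finally, $\ln(0.15/C)\le0.15/C-1$ gives

$$-\tfrac12\mu\ln\mu=C^2\Big[2\ln\frac{0.15}C+\ln\frac1{0.045}\Big]\le0.3C+1.11C^2 .$$

The left side of Eq. (4.1) is thus at least $\frac12-0.3C-6.14C^2$. This exceeds the right side by $C(0.2-1.64C+3.5C^2)$, which is positive because $1.64^2<2.8$.

For $C\ge0.22$ we have $\varphi\ge2C/(1+C)>0.36=p(0.2)$. So $\hat\varphi(C)=p(\min\{C,0.2\})$ is a concave, nondecreasing lower bound for $\varphi$.

For $\lambda\ge3.2$, Eqs. (3.7) and (3.9) allow the choice

$$C_0(J)=\frac J{2\lambda}+\frac{15J^3}{16\lambda^3},$$

and $C_0<0.2$ on $[0,1]$. Equation (3.15) gives

$$\frac1\chi\ge\lambda-4+10\Big(\frac1{4\lambda}+\frac{15}{64\lambda^3}\Big)-14\Big(\frac1{12\lambda^2}+\frac3{16\lambda^4}+\frac{225}{1792\lambda^6}\Big)=F(\lambda).$$

The function $F$ is increasing in this range. To six decimals,

$$F(3.31)=-0.69+0.755287-0.106486+0.064629-0.021868-0.001337>2\times10^{-4}.$$

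With Eq. (3.19) this proves Eq. (1.3). By continuity $F$ is also positive slightly below $3.31$, which completes the proof of Eq. (1.1). Table I compares the result with other determinations.

**TABLE I.** The critical field on the square lattice.

| Method | $\lambda_c$ | Status |
|---|---|---|
| ECCM SUB2 [1] | $3.014$ | uncontrolled truncation |
| Variational Monte Carlo, as quoted in [1] | $3.15\pm0.05$ | trial-state estimate |
| Series expansion [2] | $3.0441(4)$ | extrapolation |
| Quantum Monte Carlo [4] | $3.044330(6)$ | statistical estimate |
| Standard infrared and mean-field bounds | $2.41<\lambda_c\le4$ | proved |
| This work | $2.68<\lambda_c<3.31$ | proved |

**Large dimension.** The zone averages of $\gamma_k^2$ and $\gamma_k^8$ are $1/z$ and $O(z^{-4})$. That of $(1-\gamma_k)^{-1}$ is bounded uniformly for $d\ge3$. Expand $(1-\gamma_k)^{\pm1/2}$ to third order and bound the remainder by the Cauchy–Schwarz inequality. This gives

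$$I_-=1+\frac3{8z}+O(z^{-2}),\qquad I_+=1-\frac1{8z}+O(z^{-2}),$$

so that $\lambda_-=z-\frac58+O(1/z)$.

For the upper bound, note that $C\le1/d$ implies $\mu\le1/d$ and $w=O(1/d)$. Equation (3.13) then gives $\varphi\ge(\frac52-\delta_d)C$, with $\delta_d=O(d^{-1}\ln d)$. For $C\ge1/d$ we have $\varphi\ge2/(d+1)\ge5/(4d)$. For large $d$ we may therefore take

$$\hat\varphi=\big(\tfrac52-\delta_d\big)\min\{C,1/(2d)\},\qquad C_0=J/(2\lambda),$$

the latter by Eq. (3.6). For $\lambda\ge d$, Eq. (3.15) becomes

$$\frac1\chi\ge\lambda-z+\Big(\frac58-\frac{\delta_d}4\Big)\frac z\lambda .$$

This is positive for $\lambda>z-\frac58+\delta_d/4$, which proves Eq. (1.4). Series expansions for general $d$ are given in Ref. [22], and we claim no priority for $\frac58$ as a formal coefficient. Its appearance in both bounds shows that neither loses anything at first order beyond mean field.

## V. CONCLUSIONS

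Two-body information suffices to bound the transverse Ising model on both sides of its transition, provided the omitted terms are given a sign. The exact coupled-cluster amplitudes are cumulants of a ferromagnetic distribution, so truncating their equations gives energy bounds. The inequality (3.1), which holds for every finite zero-field Ising ferromagnet, converts these into bounds on the susceptibility and the excitation energy. On the square lattice the proved window for $\lambda_c$ shrinks from a width of about $1.6$ to $0.63$. Its width tends to zero as $d\to\infty$.

The gain is in what is proved. The window contains the ECCM value and is far wider than the Monte Carlo uncertainty. We have not shown that the ECCM truncations converge, and our bounds do not identify the phase inside the window.

Two improvements appear possible. The sets $K_\theta$ could be enlarged to include the world lines at the other corners of each plaquette. The lower bound could be combined with higher spectral moments and certified numerical input, in the manner of Refs. [10,11].
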